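# The Critical Path Horizon of Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A packet routed with path horizon $m$ walks at random until it is within $m$ hops of its target, and then follows a shortest path. Simulations by Valverde and Solé placed the onset of efficient routing at the mean distance $\langle d\rangle$. We prove that their rule holds target by target on every sparse expander, but can fail for the traffic as a whole. For the configuration model with degree exponent $2<\gamma<3$ and minimum degree $\delta\ge3$, we locate the critical horizon up to an additive constant. To leading order it is $\max\{\langle d\rangle,D/2\}$, where $D$ is the diameter. When $(\delta-1)(\gamma-2)\le1$, the mean number of random steps falls from almost $n$, the network size, to $O(1)$ within a bounded number of hops. Capacity jumps at half the diameter for all these parameters. The transition is set by rare peripheral targets. A common horizon that serves them needs routing tables of almost linear size, while a target-dependent horizon restores capacity with polynomially smaller tables.

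## 1 Introduction

A router can guide a packet only if it knows something about the destination, and that knowledge costs memory. Limiting each router to the destinations within $m$ hops is the simplest way to trade one against the other. How large must $m$ be for packets to arrive quickly? Does the same depth relieve congestion? How much memory is saved?

Fukś and Lawniczak [1] studied such partial tables on lattices, and Fukś, Lawniczak and Volkov [2] analysed the resulting delay of a single packet. Valverde and Solé [3] simulated the rule on Internet-like graphs. They found a transition to efficient flow at $m\approx\langle d\rangle$, a scale they also refer to as the diameter, and argued that it is reached at low cost. Random walks with a fixed, short lookahead on power-law graphs were studied in [4,5]. Distances in these graphs are well understood [6–8]. We know of no earlier proof that locates the critical horizon on them.

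In this paper we first show that, on any sparse expander, latency and load are governed by the mean reciprocal volume of the balls around the targets. We then estimate this mean on scale-free graphs. It can be dominated by a vanishing fraction of targets, so typical distances do not determine it. For $\gamma=2.1$ and $\delta=3$, the critical horizon is asymptotically about $2.16\,\langle d\rangle$.

## 2 Modelling routing and traffic

Let $\Omega$ be a connected multigraph with $n$ nodes and degrees $k_v$. Let $h$ be a node of largest degree, called the hub. Write
$$\ell=\sum_vk_v=n\langle k\rangle,\qquad \mathrm{vol}(A)=\sum_{v\in A}k_v,\qquad \pi(A)=\mathrm{vol}(A)/\ell .$$
The ball $B_r(t)$ consists of the nodes within distance $r$ of $t$. The mean distance to $t$ is $d_t$, and its average over $t$ is $\langle d\rangle$.

A packet has an independent uniform source $s$ and target $t$. Outside $B_m(t)$ it leaves each node along a uniformly chosen half-edge. Inside, it follows a shortest path to $t$, with ties broken arbitrarily. Let $H_m(t)$ be the expected number of random steps for target $t$, and let $H_m$ be its average over $t$. Both are nonincreasing in $m$. The mean latency $L_m$, measured in hops, satisfies
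$$H_m\le L_m\le H_m+\langle d\rangle . \tag{1}$$
We call $L_m/\langle d\rangle$ the *stretch* and define the *critical horizon* as
$$m_c=\min\{m:\ L_m\le2\langle d\rangle\}.$$
Any fixed factor above 1 could replace the factor 2.

Let $f_v$ be the expected number of times that $v$ forwards a packet. If each node forwards one packet per unit time, free flow requires a total injection rate below the *capacity* [9]
$$\lambda_c=1/\max_vf_v .$$
The mean table size is $S_m=n^{-1}\sum_t|B_m(t)|$.

## 3 Network topology

The conductance $\Phi$ is the minimum, over sets with $0<\pi(A)\le\frac12$, of the number of edges leaving $A$ divided by $\mathrm{vol}(A)$. A family of networks is a *sparse expander* if $\langle k\rangle$ and $1/\Phi$ stay bounded.

Our scale-free network is the configuration model. Its $\ell$ half-edges are paired uniformly at random, and loops and multiple edges are kept. Fix $2<\gamma<3$ and an integer $\delta\ge3$. We assume that all degrees are at least $\delta$, and that the degree distribution converges to a law with positive mass at $\delta$. We also assume that $N(x)=\#\{v:k_v\ge x\}$ satisfies
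$$N(x)\le c_2nx^{1-\gamma}\quad(x\ge1),\qquad N(x)\ge c_1nx^{1-\gamma}\quad(1\le x\le c_1n^{1/(\gamma-1)}). \tag{2}$$
An example is $k_v=\lfloor\delta(n/v)^{1/(\gamma-1)}\rfloor$, with the parity corrected at $v=1$. Put
$$a=\frac1{\gamma-2},\qquad b=\delta-1,\qquad p=\log_a\log n,\qquad q=\log_b\log n .$$
By (2), $\langle k\rangle$ is bounded, $k_h\asymp n^{1/(\gamma-1)}$, and $\pi\{v:k_v\ge x\}=O(x^{-1/a})$.

This network is a sparse expander with probability tending to one [10]. To see this, split the half-edges of each node into groups of size 3, 4 or 5, and regard each group as a node. Splitting cannot increase $\Phi$. The result is a configuration model with degrees in $\{3,4,5\}$, whose conductance exceeds a positive constant with probability tending to one [11, Section 5].

Typical distances are $2p$ up to bounded fluctuations [7], and $D=(2+o(1))(p+q)$ in probability [8]. These two facts are used only to interpret the results.

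## 4 Path horizon, latency and load

Set $\kappa=2\langle k\rangle/\Phi^2$ and $w=\langle k\rangle/\Phi$.

**Theorem 1.** *On every connected network,*
$$\frac1{2\langle k\rangle\,\pi(B_m(t))}-1\le H_m(t)\le\frac{\kappa}{\pi(B_m(t))}, \tag{3}$$
$$\left|\lambda_c^{-1}-\pi(h)H_m\right|\le1+\sqrt{\kappa\,\pi(h)H_m}. \tag{4}$$
*Both bounds remain true if the radius depends on the target. Moreover,*
$$H_m(t)\ge\frac{(1+\Phi)^{d_t-w-m}}{2\langle k\rangle}-1,\qquad\text{and}\qquad H_m(t)\le2\kappa\ \text{ if }m\ge d_t+w. \tag{5}$$

Hitting-time bounds like (3) are standard [12]. We include the proof because it also gives (4).

*Proof.* Let $A=B_m(t)$, and let $T$ be the time at which the walk enters $A$. The uniform law is at most $\langle k\rangle\pi$, and $\pi$ is stationary. Hence $\Pr(T<i)\le i\langle k\rangle\pi(A)$. Summing the bounds $\Pr(T\ge i)\ge(1-i\langle k\rangle\pi(A))_+$ over $i\ge1$ gives the lower bound in (3).

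Let $G(v)$ be the expected number of visits to $v$ before time $T$, and put $g(v)=G(v)/\pi(v)$. Then $g$ vanishes on $A$ and has $\pi$-mean $H=H_m(t)$. If $P$ is the transition matrix, reversibility gives
$$\pi(v)\,(g-Pg)(v)=1/n\qquad(v\notin A).$$
By Cheeger's inequality the spectral gap is at least $\Phi^2/2$ [12], so
$$\mathrm{Var}_\pi\,g\le\frac2{\Phi^2}\langle g,g-Pg\rangle_\pi=\frac2{\Phi^2}\cdot\frac1n\sum_vg(v)\le\kappa H .$$
The set $A$ contributes $\pi(A)H^2$ to this variance, which proves the upper bound in (3). A single node contributes $\pi(v)(g(v)-H)^2$, so
$$|G(v)-\pi(v)H|\le\sqrt{\kappa\,\pi(v)H}.$$
Average over $t$ and use the concavity of the square root. The guided phase adds between 0 and 1 to each $f_v$. This proves (4).

Finally, let $r$ be the least integer with $\pi(B_r(t))>\frac12$. Below radius $r$, each hop multiplies the volume of the ball by at least $1+\Phi$. Above it, each hop divides the volume of the complement by at least $1+\Phi$. Thus, for $i\ge0$,
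$$\pi(B_{r-i}(t))\le(1+\Phi)^{-i},\qquad 1-\pi(B_{r+i}(t))\le\tfrac12(1+\Phi)^{-i}.$$
Multiplying by $\langle k\rangle$ and summing these tails gives $|d_t-r|\le w$. Now (5) follows from (3). ∎

Each target therefore has its own transition near its own mean distance. On a sparse expander with $\langle d\rangle\to\infty$, Jensen's inequality together with (1) and (5) gives
$$\langle d\rangle-O(\log\langle d\rangle)\le m_c\le\max_td_t+O(1). \tag{6}$$
This proves the rule of [3] whenever $D\sim\langle d\rangle$, as for random regular graphs. On scale-free networks the two ends of (6) are far apart, and a finer analysis is needed.

## 5 Critical horizon of scale-free networks

When $b>a$, define $\theta$ by
$$\frac1{\log\theta}=\frac1{\log a}-\frac1{\log b},\qquad\text{so that}\qquad\theta^{p-q}=\log n .$$

**Theorem 2.** *Consider the configuration model of Section 3. For every $\varepsilon>0$ there is a constant $C$ such that, for large $n$ and with probability at least $1-\varepsilon$, we have $|\langle d\rangle-2p|\le C$ and the following hold for all $m$.*

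1. *If $m\le p+q-C$, then $H_m\ge n^{1-\varepsilon}$ and $\lambda_c\le n^{-1/(\gamma-1)+\varepsilon}$.*
2. *If $m\ge p+q+C$, then $H_m\le n^{\varepsilon}$ and $\lambda_c\ge1-\varepsilon$.*
3. *If $b\le a$ and $m\ge p+q+C$, then $H_m\le C$.*
4. *If $b>a$, then $\log H_m\le C(1+\theta^{2p-m})$. If also $p+q\le m\le2p-C$, then $\log H_m\ge\theta^{2p-m}/C$.*

*Consequently,*
$$m_c=\begin{cases}p+q+O(1),&(\delta-1)(\gamma-2)\le1,\\[2pt] 2p-\log_\theta(\log\log\log n)+O(1),&(\delta-1)(\gamma-2)>1.\end{cases} \tag{7}$$

To leading order, (7) reads $m_c\sim\max\{\langle d\rangle,D/2\}$. Part 1 says that, below $p+q$, the tables leave the exponents of latency and capacity at their values for a pure random walk.

The proof shows that a fraction $\exp(-\Theta(b^j))$ of the targets lag $j$ hops behind a typical one. Section 6 bounds this fraction from above and Section 7 from below. Section 8 weighs the rarity of these targets against the delay they cause.

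Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\varepsilon$ and the degree assumptions, but not on $n$.

An *exploration* from $t$ reveals the pairing one edge at a time. It selects a free half-edge of a discovered node and pairs it with another free half-edge, chosen uniformly from the whole network. Initially only $t$ is discovered. A pairing that lands on an already discovered node is a *collision*.

## 6 Reaching the hub

Climbing through nodes of increasing degree is the usual way to bound distances in these graphs [6–8]. We need a version with an adjustable failure probability.

**Lemma 3.** *There is an integer $K_*\ge3$ such that the following holds for large $n$. Let $z$ and $K$ be integers with $1\le z\le\log^2n$ and $K_*\le K\le\sqrt n$. Suppose an exploration from $t$ has made at most $2zK$ pairings. Suppose its discovered nodes lie within distance $r$ of $t$ and carry at least $zK$ free half-edges. Then, with conditional probability at least $1-e^{-z}$,*
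$$d(t,h)\le r+p-\log_a\log K+2 .$$

*Proof.* Fix $\beta$ with $(\gamma-2)/(\gamma-1)<\beta<\frac12$. For a small constant $c_0$, set $K_0=K$ and
$$K_{i+1}=\min\left\{\lfloor\sqrt n\rfloor,\ \left\lfloor\left(\frac{c_0K_i}{i+1}\right)^a\right\rfloor\right\}.$$
Stop at the first index $I$ with $K_I\ge n^\beta$.

Until the cap $\lfloor\sqrt n\rfloor$ is reached, iteration gives $\log K_i\ge a^i(\log K-C)$, because $\sum_ia^{-i}\log(i+2)$ converges. For large $K_*$ this is at least $\frac12a^i\log K$. It follows that $K_{i+1}\ge6K_i$ for $i<I$, and that $I\le p-\log_a\log K+1$.

Assume the hypotheses hold with $(K_i,r+i)$ in place of $(K,r)$. Select $zK_i$ of the free half-edges and pair them in turn, skipping those already used as partners. This makes between $zK_i/2$ and $zK_i$ pairings.

Call a node *large* if its degree is at least $2K_{i+1}$. By (2) there are at least $cn^{(3-\gamma)/2}\gg z$ large nodes. So, while fewer than $z$ of them have been discovered, each pairing discovers a new one with probability at least
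$$\frac{K_{i+1}N(2K_{i+1})}{\ell}\ge cK_{i+1}^{-1/a}\ge\frac{c\,(i+1)}{c_0K_i}.$$
For small $c_0$, the corresponding binomial variable has mean at least $16z(i+1)$. By Chernoff's bound, at least $z$ large nodes have been discovered by the end of the stage, except with probability $e^{-2z(i+1)}$.

These nodes have at least $2zK_{i+1}$ half-edges. At most $3zK_i$ pairings have been made in total, using at most $6zK_i\le zK_{i+1}$ half-edges. The hypotheses therefore hold with $(K_{i+1},r+i+1)$. The failure probabilities of all stages sum to at most $e^{-z}/2$.

At stage $I$, pair $\lceil n^\beta\rceil$ of the free half-edges. The hub remains undiscovered with probability at most $\exp(-cn^\beta k_h/n)$. By the choice of $\beta$, this is less than $e^{-z}/2$. Otherwise $d(t,h)\le r+I+1$. ∎

**Lemma 4.** *There is a constant $C_1\ge1$ such that, for large $n$ and with probability at least $1-\varepsilon$, all integers $j\ge0$ and $0\le i\le p$ satisfy*
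$$\#\{t:\ d(t,h)>p+j+C_1\}\le ne^{-b^j}, \tag{8}$$
$$|B_{p-i+C_1}(h)|\ge n\exp(-C_1a^i). \tag{9}$$

*Proof.* It suffices to prove (8) for $j\le q+1$, since it then forces the count to be zero for larger $j$. Let $A$ be a large integer constant, $z=Ab^j$ and $Q=zK_*$. Explore breadth first from $t$, and stop as soon as the discovered nodes carry at least $Q$ free half-edges.

Before the stop, each pairing is a collision with probability $O(Q/n)$. Two collisions therefore occur among the first $Q$ pairings with probability $O(Q^4/n^2)$. Suppose there is at most one. The number of free half-edges starts at 3 or more, falls by 2 at a collision, and otherwise rises by at least 1. So the stop occurs within $Q$ pairings.

Let $x_l$ be the number of free half-edges on discovered nodes once all nodes at distance less than $l$ have been processed. We have $x_0\ge b+1$ and $x_{l+1}\ge bx_l$, except at the level of the collision, where $x_{l+1}\ge b(x_l-2)$. Since $(b+1)b^l-2\ge b^l$, we get $x_l\ge b^l$ throughout. Thus the stop occurs within distance $\lceil\log_bQ\rceil\le j+C$.

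Lemma 3 with $K=K_*$ now gives
$$\Pr\big(d(t,h)>p+j+C_1\big)\le e^{-Ab^j}+O(Q^4/n^2).$$
The count in (8) is an integer. By Markov's inequality, (8) fails with probability at most $\min\{n,e^{b^j}\}$ times this bound. For large $A$ and $n$, the sum over $j\le q+1$ is below $\varepsilon/2$.

For (9), take $z=A+i$ and $K=\lceil K_*\exp(a^i)\rceil$. If $zK>\sqrt n$, then $a^i\ge c\log n$ and (9) is trivial for large $C_1$. Otherwise apply Lemma 3 with $r=0$ to each node of degree at least $zK$. Each such node lies within $p-i+2$ of $h$, except with probability $e^{-z}$. By Markov's inequality at least half of them do, except with probability $2e^{-A-i}$. Finally, $N(zK)/2\ge n\exp(-C_1a^i)$ by (2). Sum the failure probabilities over $i$. ∎

Suppose that $d(t,h)\le p+j+C_1$, and put $i=\max\{0,\lceil2p+j+2C_1-m\rceil\}$. If $i\le p$, then $B_m(t)$ contains $B_{p-i+C_1}(h)$. If $i>p$, then $n\exp(-C_1a^i)\le1$. In both cases
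$$|B_m(t)|\ge n\exp\left(-C(1+a^{2p+j-m})\right). \tag{10}$$
Group the targets by their least admissible $j$. Then (3), (8) and (10) give
$$H_m\le C\sum_{0\le j\le q+1}\exp\left(Ca^{2p+j-m}-b^{j-1}\right). \tag{11}$$

## 7 Peripheral targets

Slow targets begin with a tree of minimum degree. Such trees determine the diameter [8] and the lower deviations of branching processes [13]. To locate the horizon within a constant, we must also control the growth after the minimal tree ends.

Fix a small $0<\eta\le1/10$ and put $V=n^\eta$. Call a ball *thin* if its volume is at most $V$. Let $R=\lfloor p\rfloor-C_2$, where the integer constant $C_2$ is large enough in terms of $\eta$. In particular we require $a^R\le\eta\log n$.

**Lemma 5.** *There is a constant $C_3\ge1$ such that the following hold for large $n$.*

*(a) If $k_t=\delta$ and $0\le j\le q$, then $B_{R+j}(t)$ is thin with probability at least $\exp(-C_3b^j)$.*

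*(b) If $s$ has law $\pi$ and $0\le i\le R$, then $B_{R-i}(s)$ is thin except with probability $C\exp(-a^i)$.*

*Proof.* Explore breadth first while the discovered volume is at most $V$. A pairing adds $k_v-1$ half-edges to the next level if it discovers $v$, and none otherwise. Given the past, it adds at most $b$ with probability at least $c$, and at least $x$ with probability $O(x^{-1/a})$. These increments are therefore dominated by independent copies of a fixed variable $Y\ge b$ with
$$\Pr(Y=b)>0,\qquad\Pr(Y\ge x)\le Cx^{-1/a}.$$
Let $Z_l$ be the Galton–Watson process with offspring $Y$, with $Z_0$ equal to the degree of the root. Under this coupling, the ball of radius $r$ is thin whenever $2\sum_{l\le r}Z_l\le V$.

We claim that, for $y\ge1$,
$$\Pr\left(Z_l\le\exp\big(a^l(\log Z_0+Cy)\big)\text{ for all }l\right)\ge1-e^{-y}. \tag{12}$$
Indeed, a sum of at most $x$ copies of $Y$ exceeds $x'$ with probability at most
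$$x\,\mathbb E\min(Y,x')/x'\le Cx\,(x')^{-1/a}.$$
Take the thresholds $x_0=Z_0$ and $x_{l+1}=(Cx_le^{y+l+1})^a$. The probability that generation $l+1$ is the first to exceed its threshold is at most $e^{-y-l-1}$. Also $\log x_l\le a^l(\log Z_0+Cy)$. This proves (12).

For (a), the individuals in generations $0,\dots,j-1$ all have exactly $b$ children with probability at least $\Pr(Y=b)^{\delta b^j}$. Generation $j$ then has $\delta b^j$ individuals. Independently, the descendants of each obey (12) with $Z_0=y=1$, with probability at least $\frac12$. All these events occur with probability at least $\exp(-C_3b^j)$, and then
$$2\sum_{l\le R+j}Z_l\le2\delta b^j(R+j+1)\exp(Ca^R)\le V .$$
The last inequality holds for large $C_2$, because $a^R\le a^{-C_2}\log n$.

For (b), we have $k_s\le\exp(a^{i+1})$ except with probability $C\exp(-a^i)$. Apply (12) with $y=a^i$. It bounds every generation up to $R-i$ by $\exp(Ca^R)$, so the ball is thin. ∎

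**Lemma 6.** *There is a constant $i_0$ such that, for large $n$ and with probability at least $1-\varepsilon$, the following hold for all integers $j\ge0$ with $C_3b^j\le\eta\log n$ and all integers $i_0\le i\le R$.*

*(a) At least $cn\exp(-C_3b^j)$ targets have $B_{R+j}(t)$ thin.*

*(b) At least $cn\exp(-C_3b^j)$ targets satisfy $\pi(B_{2R+j-i}(t))\le2\exp(-a^i/2)$.*

*(c) The fraction of pairs at distance at most $2(R-i)$ is at most $C\exp(-a^i/2)+n^{-1/2}$.*

*Proof.* Condition on the exploration of a thin ball $B_r(t)$, and take a node $s$ outside it. Run an unconditioned exploration from $s$ until it completes $B_{r'}(s)$ or its volume exceeds $V$. Use the same partners in the conditioned exploration, as long as none belongs to a node of $B_r(t)$. There are at most $V$ pairings, and each breaks this coupling with probability $O(V/n)$. So, except with probability $O(V^2/n)$, the two explorations agree and avoid $B_r(t)$.

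This has two consequences. First, the number $X$ of nodes with a thin $r$-ball satisfies
$$\mathbb EX^2\le(\mathbb EX)^2+nV+CnV^2. \tag{13}$$
Second, if $s$ has law $\pi$, then for every $t$,
$$\Pr\big(B_r(t)\text{ and }B_{r'}(s)\text{ are thin, and }d(s,t)\le r+r'\big)\le CV^2/n. \tag{14}$$
Here the case $s\in B_r(t)$ contributes at most $V/\ell$.

For $r=R+j$, Lemma 5(a) gives $\mathbb EX\ge cn\exp(-C_3b^j)\ge cn^{1-\eta}$. By (13) and Chebyshev's inequality, $X\ge\mathbb EX/2$ except with probability $O(n^{4\eta-1})$. This proves (a).

Let $F_i$ be the set of nodes whose $(R-i)$-ball is not thin. By Lemma 5(b) and Markov's inequality,
$$\pi(F_i)\le\exp(-a^i/2)\qquad\text{for all }i_0\le i\le R,$$
except with probability $C\sum_{i\ge i_0}\exp(-a^i/2)$. This is below $\varepsilon/2$ for large $i_0$.

Consider the targets for which $B_{R+j}(t)$ is thin but
$$\pi\big(B_{2R+j-i}(t)\setminus F_i\big)>n^{-\eta}.$$
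By (14), their expected number is $O(n^{3\eta})$. So there are at most $\sqrt n$ of them, except with probability $O(n^{-1/5})$. Remove them from the targets in (a). Since $n^{-\eta}\le\exp(-a^i/2)$, the remaining targets satisfy (b).

For (c), the pairs with an endpoint in $F_i$ form a fraction at most $2\langle k\rangle\pi(F_i)$. By (14), the other pairs at distance at most $2(R-i)$ form an expected fraction $O(n^{2\eta-1})$. Apply Markov's inequality.

There are $O((\log\log n)^2)$ choices of $(i,j)$, so the polynomially small failure probabilities sum to $o(1)$. ∎

## 8 Average stretch and capacity

We now prove Theorem 2. After rescaling $\varepsilon$, we may assume that Lemmas 4 and 6 hold and that $\kappa$ is bounded.

*Mean distance.* By (8), the mean of $d(t,h)$ is at most $p+C$, so $\langle d\rangle\le2p+C$. Summing Lemma 6(c) over $i$ gives $\langle d\rangle\ge2R-C=2p-O(1)$.

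*Part 1.* Take $\eta\le\varepsilon/6$, and let $j$ be the largest integer with $C_3b^j\le\eta\log n$. Then $R+j=p+q-O(1)$. For $m\le R+j$, Lemma 6(a) and (3) give
$$H_m\ge cn^{-\eta}\left(cn^{1-\eta}-1\right)\ge n^{1-3\eta}.$$
Hence $\pi(h)H_m\ge cn^{1/(\gamma-1)-3\eta}\to\infty$, and (4) gives the bound on $\lambda_c$.

*Parts 2 and 3.* Let $m\ge p+q+x$, with $x$ a large constant. For $j\le q+1$,
$$a^{2p+j-m}\le a^{1-x}\,a^{j-q-1}\log n. \tag{15}$$
This is at most $a^{1-x}\log n$. By (11), $H_m$ is then at most any prescribed positive power of $n$, once $x$ is large enough. Since $\pi(h)\asymp n^{-(\gamma-2)/(\gamma-1)}$, we get $\pi(h)H_m\to0$. Now (4) gives $\lambda_c\ge1-o(1)$.

If $b\le a$, then $a^{j-q-1}\le b^{j-q-1}$. Since $\log n=b^q$, the right side of (15) is at most $a^{1-x}b^{j-1}$. For large $x$, (11) becomes
$$H_m\le C\sum_{j\ge0}\exp(-b^{j-1}/2)=O(1).$$

*Part 4, upper bound.* Let $b>a$ and $u=2p-m$. The quantity $Ca^{u+j}-b^{j-1}/2$ is positive only if $(b/a)^j\le Ca^u$. In that case
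$$a^{u+j}\le C\exp\left(\frac{u\log a\,\log b}{\log(b/a)}\right)=C\theta^u .$$
So (11) gives $H_m\le C\exp(C\theta^u)$.

*Part 4, lower bound.* Let $p+q+x\le m\le2p-x$, with $x$ a large constant. Put $u'=2R-m=u-O(1)$. Let $j\ge0$ be the largest integer with $4C_3b^j\le a^{j+u'}$, and put $i=j+u'$. Then $(b/a)^j\asymp a^u$, so $a^i\asymp\theta^u$.

Since $\theta^x\le\theta^u\le\theta^{-x}\log n$, we have $i_0\le i\le R$ for large $x$. Also $C_3b^j\le a^i/4\le\eta\log n$. Lemma 6(b) therefore applies, with radius $2R+j-i=m$. Together with (3), it gives
$$H_m\ge c\,e^{-a^i/4}\left(c\,e^{a^i/2}-1\right)\ge\exp(c\,\theta^u).$$
Monotonicity of $H_m$ extends this to $p+q\le m\le p+q+x$, with a smaller constant.

*The critical horizon.* By (1), we have $m\ge m_c$ when $H_m\le\langle d\rangle$, and $m<m_c$ when $H_m>2\langle d\rangle$. For $b\le a$, parts 1 and 3 give (7). For $b>a$, part 4 places the change where $\theta^{2p-m}\asymp\log\langle d\rangle\sim\log\log\log n$, which again gives (7). ∎

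## 9 Size of the routing tables

**Corollary 7.** *The following hold on the events used in Section 8.*

*(a) Every common horizon with $H_m<n^{1-\varepsilon}$ or $\lambda_c>n^{-1/(\gamma-1)+\varepsilon}$ has $S_m=n^{1-o(1)}$. If $b<a$, it has $S_m=(1-o(1))n$.*

*(b) Target-dependent horizons achieve $\lambda_c\ge1-o(1)$ with mean table size $O(n^{1/(\gamma-1)}\log n)$. They also achieve this capacity together with stretch $1+o(1)$, with mean table size $o(n)$.*

*Proof.* In (a), Theorem 2 forces $m>p+q-C$. By (8), a fraction at least $1-1/e$ of the targets satisfy (10) with $j=0$. Since $a^{2p-m}=O(a^{-q}\log n)=o(\log n)$, their balls contain $n^{1-o(1)}$ nodes.

If $b<a$, then $q-p\to\infty$. By (8), all but $o(n)$ nodes lie within $(p+q-C)/2$ of the hub. So all but $o(n^2)$ pairs are within distance $m$.

For (b), borrow the size-limited vicinities of compact routing [14]. Fix $1\le W\le\ell$, and give each target the least radius whose ball has volume at least $W$. Since $|B_r(t)|\le1+\mathrm{vol}(B_{r-1}(t))$, the mean table size is at most $W+1$. By (3), the mean number of random steps is at most $\kappa\ell/W$. Take $W=k_h\log n$ for the first claim and $W=n/\sqrt{\log\log n}$ for the second, and apply (1) and (4). ∎

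## 10 Discussion

On a sparse expander, the mean distance to a target is the right horizon for that target. Latency and congestion are averages over targets, however, and a single badly placed target can cost order $n$ steps per packet. In scale-free networks such targets control the capacity transition, which occurs at half the diameter.

When $(\delta-1)(\gamma-2)<1$, they also push the latency transition beyond the mean distance, by the asymptotic factor
$$\frac{m_c}{\langle d\rangle}\to\frac12\left(1+\frac{|\log(\gamma-2)|}{\log(\delta-1)}\right).$$
This factor is unbounded as $\gamma\downarrow2$. In this regime a common horizon offers no intermediate option: either packets wander for almost linear time, or the average router stores almost every destination. The low cost proposed in [3] is recovered by letting peripheral targets be known from farther away.

The results are asymptotic and concern the routing rule with uniform demand. They do not treat the finite buffers and self-regulated sources of [3], so they neither prove nor contradict the peak in delivered fraction reported there. Theorem 1 applies to any connected topology, including spatial ones, through its conductance. The sharp law (7) is proved only for the configuration model with $\delta\ge3$. Its analogue for preferential attachment, and for networks with nodes of degree one or two, is left open.

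## References

1. H. Fukś and A. T. Lawniczak, *Performance of data networks with random links*, arXiv:adap-org/9909006.
2. H. Fukś, A. T. Lawniczak and S. Volkov, *Packet delay in models of data networks*, arXiv:cs/0207092.
3. S. Valverde and R. V. Solé, *Internet's critical path horizon*, arXiv:cond-mat/0401270.
4. L. A. Adamic, R. M. Lukose, A. R. Puniyani and B. A. Huberman, Phys. Rev. E **64**, 046135 (2001).
5. M. Mihail, A. Saberi and P. Tetali, Internet Math. **3**, 147 (2006).
6. H. Reittu and I. Norros, Perform. Eval. **55**, 3 (2004).
7. R. van der Hofstad, G. Hooghiemstra and D. Znamenski, Electron. J. Probab. **12**, 703 (2007).
8. F. Caravenna, A. Garavaglia and R. van der Hofstad, *Diameter in ultra-small scale-free random graphs*, arXiv:1605.02714, Theorem 1.3.
9. R. Guimerà, A. Díaz-Guilera, F. Vega-Redondo, A. Cabrales and A. Arenas, Phys. Rev. Lett. **89**, 248701 (2002).
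10. C. Gkantsidis, M. Mihail and A. Saberi, *Conductance and congestion in power law graphs*, Proc. ACM SIGMETRICS (2003).
11. I. Benjamini, G. Kozma and N. Wormald, *The mixing time of the giant component of a random graph*, arXiv:math/0610459.
12. D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, monograph (2002), Chapters 3 and 4.
13. N. Berestycki, N. Gantert, P. Mörters and N. Sidorova, *Galton–Watson trees with vanishing martingale limit*, arXiv:1204.3080.
14. L. J. Cowen, *Compact routing with minimum stretch*, J. Algorithms **38**, 170 (2001).
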